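\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}
\usepackage{float}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Private Disclosure and the Limits of Pivotality\\ in Multi-Battle Team Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Gao, Lu, and Wang (2026) rank nested public disclosure policies in majority-rule team contests with a concave or convex output technology. We allow private messages, nonnested information, and arbitrary curvature. With commonly known abilities, every equilibrium of every design gives each contestant the expenditure distribution that a public signal with a suitable \emph{virtual} prize spread would induce. If the $2n+1$ battles are evenly matched and only the team prize $V$ is at stake, the attainable virtual spreads are, up to closure, exactly those that lie in $[0,V]$ and whose means sum to at most $(n+1)V$. This solves the designer's problem for every technology and raises expenditure from order $\sqrt n$ to order $n$. For uneven battles we determine optimal output up to an error that does not grow with $n$. For all finite-support ability distributions and all prizes, every public design is strictly dominated by a private one, although privately known abilities hold the expenditure elicited by the team prize to order $\sqrt n$. Among public designs, an index rule gives the optimal order of battles for quadratic technologies.
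\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

An election may be fought seat by seat, a chess match board by board, and a procurement race component by component. In each case a contestant works for his team to the extent that his own battle may decide the whole. An organizer who sees results as they arrive can influence that assessment without changing any prize. She can publish the score, but she can also brief each contestant separately. This paper asks how much she can obtain when all such messages are available.

Two benchmarks concern public messages. \citet{flp} find that feedback and timing have no effect on expected total effort. \citet{cglw} show that this neutrality applies to expenditure but not to output that is a nonlinear function of expenditure. Their Theorem~1 says that refining public information subjects each contestant's expenditure to a mean-preserving spread. Among public policies, silence is therefore best for a concave technology and full disclosure for a convex one. The theorem requires public messages and nested information, and its output ranking requires curvature of one sign.

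Private messages open a different channel. Contestants in an all-pay battle randomize. A designer who supplies their random numbers can make the winner depend on earlier results, while each contestant still faces the usual distribution of opposing bids. She can thus change how often a battle is decisive, which no public policy can do. One constraint remains: a battle can be decisive only if it is among the champion's first $n+1$ wins, out of $2n+1$ battles in all.

Our central result, Theorem~\ref{thm:main}, turns this constraint into a characterization. With commonly known abilities, each contestant's action is distributed as his normalized equilibrium action times a \emph{virtual spread}, shared with his opponent. This holds for every design and every equilibrium. It extends the representation behind the theorem of \citet{cglw}, in which the virtual spread is the publicly expected gain from winning. Their martingale restriction is replaced by a single budget constraint across battles. For evenly matched battles with no battle-specific prizes, we show that this budget is the only restriction, up to closure.

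The design problem then becomes the allocation of a budget. Corollary~\ref{cor:even} solves it for every technology. With a team prize $V$, aggregate expenditure can reach $(n+1)V$, against order $V\sqrt n$ under every public design. Theorem~\ref{thm:uneven} treats arbitrary known abilities and finds the optimal output up to a bounded error, the optimum itself being of order $n$.

When abilities are private, Theorem~\ref{thm:dominated} shows that no public design is ever optimal in the finite-support model of \citet{cglw}, whatever the prizes and the technology. The gain is more limited, however. Proposition~\ref{prop:root} bounds the expenditure that the team prize can elicit by a constant times $\sqrt n$. We do not obtain the exact optimum in this case.

Other work on these contests studies prizes \citep{fjkl,klz} or the effect of timing on the winners' effort \citep{bs}. Private signals about valuations in a single contest are studied by \citet{chen} and \citet{melo}. We know of no earlier analysis of private outcome disclosure in team contests. Our designs are mediated in the sense of \citet{aumann} and \citet{bm}. The closest precedent for their effect is \citet{pog}, in which correlated recommendations sustain high turnout in large elections. Conditioning rewards on secret recommendations is the idea of \citet{ro}.

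At the level of one battle, we face a common-value all-pay auction with arbitrary signals. Equality of the two bid distributions is known for monotone equilibria with finitely many signals \citep{siegel,einy}. We prove a cost-weighted version for all equilibria and show that the common density is nonincreasing. Restricting bids across all information structures through a family of simple deviations follows the approach of \citet{bbm}. We also use Khintchine's representation of monotone densities \citep[Section~V.9]{feller} and concavification \citep{kg}.

Finally, we return to public designs, where \citet{cglw} leave the order of heterogeneous battles open. Proposition~\ref{prop:index} settles that question for quadratic technologies.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:example} gives an example. Section~\ref{sec:eq} develops two equilibrium lemmas, from which Section~\ref{sec:main} derives the main theorem. Sections~\ref{sec:optimal} and~\ref{sec:private} treat known and private abilities. Section~\ref{sec:order} concerns the public ordering problem, and Section~\ref{sec:conclusion} lists what remains open.

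\section{Model}\label{sec:model}

We keep the contest of \citet{cglw} and enlarge the designer's set of messages.

\subsection{Contest, types, and technology}

Teams $A$ and $B$ play $N=2n+1\geq3$ battles, all of which are completed. Contestant $i(t)$ represents team $i$ in battle $t$ and appears in no other battle. Let $W_t$ be the team that wins battle $t$, and call the team with at least $n+1$ wins the \emph{champion}.

Contestant $i(t)$ observes his ability $\alpha^{i(t)}$ and chooses an \emph{action} $y^{i(t)}\geq0$. His expenditure is $e^{i(t)}=y^{i(t)}/\alpha^{i(t)}$ and his output is $\gamma(y^{i(t)})$, where $\gamma$ is continuous and strictly increasing with $\gamma(0)=0$. He is \emph{active} if $y^{i(t)}>0$. His payoff is
\[
V\ind\{i\text{ is champion}\}+\pi_t\ind\{W_t=i\}-e^{i(t)},\qquad V>0,\quad \pi_t\geq0.
\]
Abilities are independent and lie in $[\underline\alpha,\overline\alpha]\subset(0,\infty)$. Their distributions either have finite support or have continuously differentiable quantile functions with positive derivative. The designer maximizes expected total output, denoted $TE$.

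The higher action wins the battle. A tie at a positive action is settled by a fair lottery. A tie at zero goes to $A$ with the probability $\mu_t$ defined in Subsection~\ref{sub:benchmark}.\footnote{\citet{cglw} use this lottery when the prize spread is zero. In their equilibria that is the only case in which both actions are zero, and those equilibria remain equilibria under our rule.}

Abilities in battle $t$ are \emph{known} if both distributions are degenerate. We then write $a_t\geq b_t$ for the abilities of the \emph{favorite} and the \emph{underdog}, and set $r_t=b_t/a_t$. The battle is \emph{even} if $r_t=1$, in which case the two labels are assigned arbitrarily.

\subsection{Temporal structure and disclosure}

A \emph{design} consists of an ordered partition of the battles into blocks and a committed rule for sending messages. Before his block, each contestant privately receives a message that depends on the outcomes of earlier blocks and on the designer's random device. The device is independent of all other randomness. The designer observes neither abilities nor actions, and a contestant observes only his message and his ability.

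A design is \emph{public} if all contestants in a block receive the same message, which includes all earlier messages. These are the designs of \citet{cglw}. Any design can be run one battle at a time by ignoring the additional outcomes. We therefore number the battles in their order of play.

Equilibrium means Bayes--Nash equilibrium. Our upper bounds hold in every equilibrium, and our lower bounds exhibit one equilibrium. In the constructions that prove Theorems~\ref{thm:main}--\ref{thm:dominated}, a deviation produces only messages that also arise on the equilibrium path, so sequential rationality imposes nothing further.

\subsection{The public benchmark}\label{sub:benchmark}

We use the following results of \citet[Sections~4--9]{cglw}.

\begin{enumerate}[leftmargin=*,label=(B\arabic*)]
\item If the gain from winning battle $t$, its \emph{spread}, is a commonly known $v>0$, the battle has a unique equilibrium. Its actions are $vZ^{i(t)}$, where the law of $(\alpha^{i(t)},Z^{i(t)})$ does not depend on $v$. Team $A$ wins with a probability $\mu_t\in(0,1)$ that does not depend on $v$. With finite supports, the two variables $Z^{i(t)}$ have positive densities on a common interval starting at zero, and each contestant's highest type randomizes continuously over part of that interval.
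\item Under a public design, outcomes are independent and $\Pr(W_t=A)=\mu_t$. Battle $t$ is played at the spread $V_t=\pi_t+VP_t$, where $P_t$ is the public probability that the other $2n$ battles are split equally.
\item Expected expenditure is the same under all public designs. Among them, no disclosure is optimal if $\gamma$ is concave. If $\gamma$ is convex, full disclosure with some one-at-a-time order is optimal.
\end{enumerate}

Write $\phi_t(v)=\E[\gamma(vZ^{A(t)})+\gamma(vZ^{B(t)})]$ for expected output at spread $v$. With known abilities, the favorite's $Z$ is uniform on $(0,b_t)$. The underdog's $Z$ is uniform on $(0,b_t)$ with probability $r_t$ and is zero otherwise. The underdog wins with probability $r_t/2$, each contestant spends $r_tv/2$ on average, and
\[
\phi_t(v)=(1+r_t)\int_0^1\gamma(b_tvu)\,du .
\]

\section{Illustrative Example}\label{sec:example}

\textbf{Setup.}\quad Let all battles be even, with $\pi_t=0$. Under every public design, expected aggregate expenditure is $VN\binom{2n}{n}4^{-n}$, which is of order $V\sqrt n$.
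\medskip

\textbf{A momentum policy.}\quad Play the battles one at a time. Once a team has $n+1$ wins, tell all later contestants so; they spend nothing. Until then, draw two independent uniform numbers in $(0,1)$ before each battle and privately give one to each contestant. From the second battle on, give the larger number to the team that won the previous battle.

It is an equilibrium for a contestant with number $u$ to play $b_tVu$. Under these strategies, whoever wins a battle while the contest is open goes on winning until his team is champion. Each such battle therefore has the whole prize $V$ at stake. The previous winner is equally likely to be either team, so a contestant regards his opponent's number as uniform whatever his own number is. All actions in $[0,b_tV]$ are then optimal.\footnote{A contestant who learns after battle $n+1$ that the contest is still open knows that someone deviated. The same action is optimal if he thinks each team equally likely to have won the previous battle.} The first $n+1$ battles are fought at spread $V$, and aggregate expenditure is $(n+1)V$.
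\medskip

\textbf{Comparison.}\quad Table~\ref{tab:example} compares the best public design with the optimum over all designs. The public entries follow from (B2), (B3), and equation~\eqref{eq:increment} below. The other entries follow from Corollary~\ref{cor:even}.

\begin{table}[H]
\centering
\caption{Optimal expected output when $V=1$ and all abilities equal one.}\label{tab:example}
\begin{tabular}{@{}lcccc@{}}
\hline
&\multicolumn{2}{c}{$N=3$}&\multicolumn{2}{c}{$N=101$}\\
Technology&Public&All designs&Public&All designs\\
\hline
$\gamma(y)=\sqrt y$&$2.83$&$3.27$&$37.99$&$95.69$\\
$\gamma(y)=y$&$1.50$&$2.00$&$8.04$&$51.00$\\
$\gamma(y)=y^2$&$0.67$&$1.33$&$0.67$&$34.00$\\
\hline
\end{tabular}
\end{table}

\section{Equilibrium Analysis}\label{sec:eq}

We first derive restrictions that hold in every equilibrium, and then give a method for constructing equilibria.

\subsection{Component battles}

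Fix a design and a strategy profile, and realize all randomness in advance. Let $F_t(i)$ indicate that $A$ becomes champion when the outcome of battle $t$ is set to $i$ and everyone else follows the profile. Define the \emph{stake}
\[
Y_t=\pi_t+V\Delta_t,\qquad \Delta_t=F_t(A)-F_t(B)\in\{-1,0,1\}.
\]
The two contestants' payoffs are
\begin{equation}\label{eq:payoff}
\begin{aligned}
&VF_t(B)+Y_t\ind\{W_t=A\}-e^{A(t)},\\
&V(1-F_t(A))+Y_t\ind\{W_t=B\}-e^{B(t)}.
\end{aligned}
\end{equation}
The variables $F_t(A)$, $F_t(B)$, and the two messages do not depend on the strategies used in battle $t$. They are jointly independent of that battle's abilities, private randomizations, and tie lottery. Each battle is thus an all-pay auction for the common, possibly negative, value $Y_t$.

Call an outcome vector $w\in\{A,B\}^N$ a \emph{script}. Let $C(w)$ be the set of the champion's first $n+1$ wins in $w$, and write $C=C(W)$. If $\Delta_t=1$, then the winner of battle $t$ is the champion and no team had $n+1$ wins before $t$. Hence
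\begin{equation}\label{eq:count}
Y_t\leq\pi_t+V\ind\{t\in C\},\qquad |C|=n+1 .
\end{equation}
Finally, define the cost-weighted distribution of actions by
\[
\Lambda_t^i(E)=\E\left[\ind\{y^{i(t)}\in E\}/\alpha^{i(t)}\right].
\]

\begin{lemma}[Restrictions on every equilibrium]\label{lem:battle}
In any equilibrium of any design, the following hold for all $t$ and $i$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $y^{i(t)}\leq\alpha^{i(t)}(\pi_t+V)$ almost surely.
\item $\E e^{i(t)}\leq\E[Y_t\ind\{\text{both are active and }W_t=i\}]$.
\item $\Lambda_t^A$ and $\Lambda_t^B$ coincide on $(0,\infty)$, where they have a nonincreasing density $h_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:battle}.
\end{proof}

\subsection{The overall contest}

Let $M(w)$ consist of the battles in $C(w)$ that are preceded by $n$ wins of the eventual loser. Reversing such a battle ends the contest at once, so it is decisive whatever the designer does next. Battles outside $C(w)$ cannot have $\Delta_t=1$. The next lemma lets the designer choose freely between these limits.

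A \emph{local rule} for a battle with known abilities is a joint law of a number $S_t$, two distinct recommended actions, and a flag $k_t\in\{0,1\}$. We require that each team have the higher recommendation with positive probability. Each contestant is told $S_t$ and his own recommendation. The rule is \emph{obedient} if following the recommendations is an equilibrium of the single battle with stake $\pi_t+Vk_t$.

\begin{lemma}[Scripted play]\label{lem:script}
Fix an obedient local rule for every battle. Suppose there are a random script $w$ and a random set $K$ with $M(w)\subseteq K\subseteq C(w)$ such that, for each $t$,
\[
(w_t,\ind\{t\in K\})\overset{d}{=}(\text{team with the higher recommendation},\,k_t).
\]
Then some design has an equilibrium in which the actions in each battle are distributed as its recommendations.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:script}.
\end{proof}

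\section{Virtual Spreads and the Pivotality Budget}\label{sec:main}

\begin{theorem}[Virtual spreads, budget, and converse]\label{thm:main}
Fix any design and any equilibrium. Put $q_t=\Pr(t\in C)$, so that $\sum_tq_t=n+1$.
\begin{enumerate}[leftmargin=*]
\item For arbitrary ability distributions, the two contestants in battle $t$ have equal expected expenditures, whose sum is at most $\pi_t+Vq_t$. Expected aggregate expenditure is therefore at most $\sum_t\pi_t+(n+1)V$.
\item If abilities in battle $t$ are known, there is a \emph{virtual spread} $S_t\in[0,\pi_t+V]$, unique in distribution, such that
\[
y^{i(t)}\overset{d}{=}S_tZ^{i(t)},\qquad i=A,B,
\]
with $S_t$ independent of $Z^{i(t)}$. Expected output in the battle is $\E\phi_t(S_t)$, and
\begin{equation}\label{eq:budget}
r_t(\E S_t-\pi_t)\leq Vq_t .
\end{equation}
\item Conversely, let all battles be even and fix any order of play. Take any distributions with $S_t>0$, $\pi_t\leq S_t\leq\pi_t+V$, and
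\[
\sum_t(\E S_t-\pi_t)\leq(n+1)V .
\]
Some design has an equilibrium with these virtual spreads. If the last inequality is an equality, the design can use any temporal structure.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} We have $\E e^{i(t)}=\int x\,d\Lambda_t^i(x)$, so Lemma~\ref{lem:battle}(iii) gives equality of expenditures. Summing Lemma~\ref{lem:battle}(ii) over $i$ and using~\eqref{eq:count} gives
\begin{equation}\label{eq:spend}
\E[e^{A(t)}+e^{B(t)}]\leq\pi_t\Pr(\text{both are active})+Vq_t .
\end{equation}

\emph{Part 2.} On $(0,\infty)$, the favorite's action has the nonincreasing density $f=a_th_t$, and the underdog's has density $r_tf$. Take $f$ right-continuous. By Lemma~\ref{lem:battle}(i) for the underdog, it vanishes beyond $b_t(\pi_t+V)$.

Let $X$ have law $-x\,df(x)$ on $(0,\infty)$, a measure of total mass $\int f\leq1$, with the remaining mass at zero. If $U$ is an independent uniform variable on $(0,1)$, then $UX$ has density $\int_{x>y}-df(x)=f(y)$ at $y>0$. This identity also shows that $f$ determines the law of $X$. Thus $S_t=X/b_t$ represents the favorite's action. It represents the underdog's as well, since multiplying $f$ by $r_t$ and moving the remaining mass to zero is exactly the difference between their variables $Z$.

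The output formula follows. The left side of~\eqref{eq:spend} equals $r_t\E S_t$, and the underdog is active with probability at most $r_t$. This proves~\eqref{eq:budget}.

\emph{Part 3.} Put $z_t=(\E S_t-\pi_t)/V$. The polytope $\{z\in[0,1]^N:\sum_tz_t\leq n+1\}$ has zero--one vertices. Hence there is a random set $K$ with $|K|\leq n+1$ and $\Pr(t\in K)=z_t$. Choose the champion by an independent fair coin. Let the other team win the $n$ latest battles outside $K$, and let the champion win the remaining $n+1$.

In this script $K\subseteq C(w)$. A win of the champion outside $K$ precedes all its losses, so it is not in $M(w)$. Thus $M(w)\subseteq K$. Moreover, each $w_t$ is a fair coin independent of $K$.

For the local rule, draw $S_t$. Given $S_t$, independently draw a flag that equals one with probability $(S_t-\pi_t)/V$ and two recommendations uniform on $(0,b_tS_t)$. Whatever his recommendation, a contestant who plays $y$ earns
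\[
S_t\min\{y/(b_tS_t),1\}-y/b_t .
\]
This is zero on $[0,b_tS_t]$ and negative above, so the rule is obedient. The team with the higher recommendation is a fair coin independent of the flag, and the flag has mean $z_t$. Lemma~\ref{lem:script} applies.

If $\sum_tz_t=n+1$, then $K$ is almost surely the set of all the champion's wins. Reversing battle $t$ alone changes the champion exactly when $t\in K$. The designer can then send the scripted messages regardless of outcomes, which is possible under any temporal structure.
\end{proof}

Under a public design, $S_t$ has the law of $V_t$, and its mean is fixed by (B2). Part~2 shows that, with known abilities, any two designs can be compared through their virtual spreads, whether or not they are public or nested. Whenever those spreads are ordered in the convex order, so are both contestants' expenditures.

With even battles and $\pi_t=0$, parts~2 and~3 together give an exact description. The weak closure of the set of attainable profiles of virtual-spread distributions is
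\begin{equation}\label{eq:set}
\Big\{(S_t)_t:\ 0\leq S_t\leq V,\quad\sum_t\E S_t\leq(n+1)V\Big\}.
\end{equation}
To approximate a profile in this set by positive spreads, use $(1-\varepsilon)S_t+\varepsilon V/2$. Part~3 also shows that the bound in part~1 is attained with even battles, for all prizes.

\section{Optimal Disclosure}\label{sec:optimal}

Let $\bar\phi_t$ be the concave envelope of $\phi_t$ on $[0,\pi_t+V]$. It is continuous and nondecreasing, and it agrees with $\phi_t$ at both endpoints. Each value $\bar\phi_t(v)$ equals $\E\phi_t(S)$ for some $S$ with mean $v$ and at most two values.

\subsection{Even battles}

\begin{corollary}[Optimal output]\label{cor:even}
Let all battles be even, and define
\[
T=\max\Big\{\sum_t\bar\phi_t(\pi_t+Vz_t):\ z\in[0,1]^N,\ \sum_tz_t=n+1\Big\}.
\]
\begin{enumerate}[leftmargin=*]
\item Every equilibrium of every design has $TE\leq T$.
\item If all $\pi_t=0$, then for every technology and every temporal structure the supremum of $TE$ equals $T$. The same holds for arbitrary $\pi_t$ if $\gamma$ is concave.
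\item If all $\pi_t=0$ and $\gamma$ is convex, then $T$ is the sum of the $n+1$ largest numbers $\phi_t(V)$. It is attained by playing those battles first under the momentum policy.
\end{enumerate}
\end{corollary}

\begin{proof}
Jensen's inequality and~\eqref{eq:budget} give $\E\phi_t(S_t)\leq\bar\phi_t(\pi_t+Vq_t)$, which proves part~1.

For part~2, take a maximizer $z$. In both cases there are $S_t\in[\pi_t,\pi_t+V]$ with mean $\pi_t+Vz_t$ and $\E\phi_t(S_t)=\bar\phi_t(\pi_t+Vz_t)$; for concave $\gamma$ they are constants. Apply part~3 of Theorem~\ref{thm:main} to
\[
(1-\varepsilon)S_t+\varepsilon\big(\pi_t+V(n+1)/N\big),
\]
for which the budget holds with equality, and let $\varepsilon\downarrow0$.

For part~3, convexity gives $\bar\phi_t(Vz)=z\phi_t(V)$. Section~\ref{sec:example} shows that the momentum policy yields $\sum_{t\leq n+1}\phi_t(V)$.
\end{proof}

A concave technology thus calls for constant spreads, equal to $\pi_t+V(n+1)/N$ when the battles are identical. A convex technology calls for putting the whole prize at stake in $n+1$ battles. In the cases covered by part~2, the choice of schedule has no effect on the supremum.

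\subsection{Uneven battles}

Now let abilities be known but otherwise arbitrary, let all $\pi_t=0$, and fix the order of play. Write $j(t)$ for the underdog's team and $\underline r=\min_tr_t$. An underdog is active with probability at most $r_t$, which limits how often the designer can make him win.

Let $Q$ be the set of $z\in[0,1]^N$ for which some distribution $P$ on scripts satisfies, for all $t$ and $i$,
\begin{equation}\label{eq:Q}
P(t\in C(w),\,w_t=i)\geq\frac{r_tz_t}2,
\qquad
P(w_t=j(t))\leq r_t-\frac{r_tz_t}2 .
\end{equation}
This set is a polytope. Define the concave program
\[
R=\max_{z\in Q}\sum_t\bar\phi_t(Vz_t).
\]

\begin{theorem}[Optimal output with uneven battles]\label{thm:uneven}
For every technology, the supremum $TE^*$ of expected total output over all designs with the given order, and all their equilibria, satisfies
\[
R-\Big(1+\frac6{\underline r}\Big)\max_t\phi_t(V)\leq TE^*\leq R .
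\]
Moreover, $R\geq(\underline r/2)\sum_t\phi_t(V)$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:uneven}.
\end{proof}

For fixed $V$, $\gamma$, and ability range, $R$ is of order $N$ and $TE^*=(1-O(1/N))R$. The contrast with public designs is greatest when one team is the favorite in every battle, with $r_t$ bounded away from one. Public expenditure is then exponentially small in $n$ by (B2), while private disclosure still elicits expenditure of order $n$.

\section{Private Abilities}\label{sec:private}

The designer cannot control the part of an outcome that comes from private abilities. With finite supports she can still control the part that comes from mixed strategies, and this is always useful.

\begin{theorem}[Public designs are dominated]\label{thm:dominated}
Let the ability distributions be arbitrary with finite support, and let the prizes and the technology be arbitrary. For every public design there are a design and an equilibrium in which
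\begin{enumerate}[leftmargin=*]
\item the outcome vector has the same distribution as under the public design;
\item the actions in each of battles $2,\dots,N$ have the same distribution as under the public design;
\item battle $1$ is played at a strictly larger spread.
\end{enumerate}
Expected output and expected expenditure are therefore strictly higher.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:dominated}.
\end{proof}

The construction applies the informativeness principle of \citet{holmstrom}. Since the designer supplies the first battle's random numbers, she knows whether its winner did better than those numbers predicted. She tilts the second battle in the direction of that surprise. The tilt averages to zero given the first outcome, yet it increases the return to winning.

The next result limits what any such scheme can achieve in a large contest. Its last step is the bound on the influence of independent types used by \citet{mp} and \citet{as}.

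\begin{proposition}[Private abilities limit expenditure]\label{prop:root}
Let all $\pi_t=0$. Suppose each battle has a contestant with $\Var\sqrt{\underline\alpha/\alpha^{i(t)}}\geq\delta>0$. In every equilibrium of every design, expected aggregate expenditure is at most
\[
\frac{2\overline\alpha}{\delta\,\underline\alpha}\,V\sqrt{2N}.
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:root}.
\end{proof}

The order $\sqrt N$ cannot be lowered, because public designs reach it when all abilities are identically distributed. Expenditure of order $N$ is thus available for all known abilities in a fixed range, and is unavailable under any fixed degree of private dispersion.

\begin{remark}[Scope of the representation]
Part~2 of Theorem~\ref{thm:main} fails for private abilities. Let $N=3$, $V=1$, and $\pi_t=0$, with battles $1$ and $2$ even and played without information. In battle $3$, let $A$'s ability be $1$ or $2$ with equal probability, let $B$'s be $2$, and tell only $B(3)$ whether the score is level.

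In one equilibrium the first two battles are played at spread $1/2$. In battle $3$, the high type of $A(3)$ randomizes uniformly on $(0,1)$, and so does $B(3)$ when the score is level. Otherwise they play zero. Indeed, an action $y\in(0,1]$ earns $y/2-y/\alpha$ for $A(3)$, and $1/2$ for $B(3)$ at a level score. Both mean actions are $1/4$. But Lemma~1 of \citet{cglw} gives $\E Z^{A(3)}=9/16$ and $\E Z^{B(3)}=5/8$, so no common virtual spread exists.
\end{remark}

\section{Extension: Ordering under Public Disclosure}\label{sec:order}

Two different one-at-a-time orders do not generate nested information, so the refinement theorem of \citet{cglw} does not compare them. For quadratic technologies they can be compared through the orthogonal decomposition of \citet{hoeffding}. Define the index
\[
\iota_t=\frac{\E[(Z^{A(t)})^2+(Z^{B(t)})^2]}{\mu_t(1-\mu_t)} .
\]

\begin{proposition}[Index rule]\label{prop:index}
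Let $\gamma(y)=\beta y+y^2$ with $\beta\geq0$, and let prizes and ability distributions be arbitrary. Among public designs, it is optimal to disclose every outcome and to play the battles one at a time in increasing order of $\iota_t$.
\end{proposition}

\begin{proof}
By (B3), it suffices to compare one-at-a-time orders under full disclosure. Put $\sigma_t^2=\mu_t(1-\mu_t)$. Since $\E P_t$ does not depend on the order,
\[
TE=\text{constant}+V^2\sum_t\iota_t\sigma_t^2\,\E P_t^2 .
\]
Let $F$ indicate that $A$ is champion. Expand $F=\sum_Df_D\psi_D$ over sets $D$ of battles, in the orthonormal basis $\psi_D=\prod_{s\in D}(\ind\{W_s=A\}-\mu_s)/\sigma_s$. The coefficients do not depend on the order.

Observing battle $t$ changes the conditional mean of $F$ by $P_t(\ind\{W_t=A\}-\mu_t)$. This change is also the sum of $f_D\psi_D$ over the sets $D$ whose last battle is $t$. Taking second moments,
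\begin{equation}\label{eq:increment}
\sigma_t^2\,\E P_t^2=\sum_{D:\,\operatorname{last}(D)=t}f_D^2 .
\end{equation}
Thus $TE$ is a constant plus $V^2\sum_{D\neq\emptyset}f_D^2\,\iota_{\operatorname{last}(D)}$. The increasing order maximizes every term at once.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Public messages only redistribute a battle's chance of being decisive. Private messages can increase it, up to a total of $n+1$ decisive battles. With known abilities, the resulting behavior is still described by one random spread per battle. This description yields the exact optimum for even battles and an asymptotically exact optimum for uneven ones, for every technology, when only the team prize is at stake.

Several cases remain open. With private abilities we have bounds, and a strict improvement when supports are finite, but not the optimal value. With positive battle prizes our solution covers only even battles and concave technologies. We have not identified the best order for uneven battles, or the best public order beyond quadratic technologies. Our constructions also rely on indifferent contestants following recommendations, and we do not determine what the designer can guarantee in her least favorable equilibrium.

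\appendix
\section*{Appendix}

\section{Equilibrium Proofs}

\subsection{Proof of Lemma~\ref{lem:battle}}\label{app:battle}

We suppress $t$. Since $|Y|\leq\pi+V$, replacing an action above $\alpha(\pi+V)$ by zero saves more than it can lose in~\eqref{eq:payoff}. This proves~(i).

\emph{Two deviations.} Fix $0\leq x_0<x_1$ and $I=(x_0,x_1)$. Let $E$ be the event that both actions lie in $I$ and team $i$ wins the battle.

Suppose contestant $i$ plays $x_0+\varepsilon$ whenever his equilibrium action lies in $I$. In the limit $\varepsilon\downarrow0$, the new action wins exactly when $y^{-i}\leq x_0$. He therefore gives up the stake exactly on $E$. Suppose instead that his opponent plays $x_1-\varepsilon$ whenever his own equilibrium action lies in $I$. In the limit, the new action wins exactly when $y^i<x_1$, so the opponent gains the stake exactly on $E$. Neither deviation is profitable, and dominated convergence gives
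\begin{equation}\label{eq:interval}
\int_I(x-x_0)\,d\Lambda^i(x)\leq\E[Y\ind_E]\leq\int_I(x_1-x)\,d\Lambda^{-i}(x).
\end{equation}
This argument does not depend on the sign of $Y$ or on the tie rule. Taking $x_0=0$ and $x_1$ large proves~(ii).

\emph{Smoothing.} Let $\rho$ be a smooth probability density supported in $(0,\eta)$, and put $g^i(x)=\int\rho(s-x)\,d\Lambda^i(s)$ for $x>0$. Apply the outer inequality in~\eqref{eq:interval} to the shifted interval $(x_0+\tau,x_1+\tau)$ and integrate against $\rho(\tau)\,d\tau$. For $0<x_0<x_1$ this gives
\[
\int_{x_0}^{x_1}(x-x_0)g^i(x)\,dx\leq\int_{x_0}^{x_1}(x_1-x)g^{-i}(x)\,dx .
\]
Dividing by $(x_1-x_0)^2/2$ and letting $x_1\downarrow x_0$ yields $g^i\leq g^{-i}$. This holds for both $i$, so $g^A=g^B=:g$. The inequality now reads
\[
0\geq\int_{x_0}^{x_1}(2x-x_0-x_1)g(x)\,dx=\tfrac16g'(x_0)(x_1-x_0)^3+o\big((x_1-x_0)^3\big),
\]
so $g'\leq0$. As $\eta\downarrow0$, $g^i$ converges to $\Lambda^i$ in the sense of distributions on $(0,\infty)$. The two measures therefore coincide there and have a nonpositive distributional derivative. Such a measure has a nonincreasing density, which proves~(iii).

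\subsection{Proof of Lemma~\ref{lem:script}}\label{app:script}

Battles are played one at a time. The designer secretly draws $(w,K)$. For each $t$ she draws messages from the local rule, conditional on $w_t$ having the higher recommendation and on $k_t=\ind\{t\in K\}$. She sends these messages as long as all outcomes agree with $w$.

If the first disagreement occurs in battle $t$, she picks a target team: the scripted loser if $t\in K$, and the scripted champion otherwise. In every later battle she draws messages from the local rule conditional on the target having the higher recommendation.

Suppose everyone outside battle $t$ obeys. The earlier outcomes agree with $w$, and the messages and flag of battle $t$ follow its local rule. If $W_t=w_t$, the scripted champion wins the contest. If the outcome is reversed, there are four cases.
\begin{itemize}[leftmargin=*]
\item If $t\in K$, the scripted champion has at most $n$ wins before $t$ and obtains no more. It loses the contest.
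\item If $w_t$ is the scripted loser, the scripted champion wins battle $t$ and all later battles. It remains champion.
\item If $w_t$ is the scripted champion and $t\notin C(w)$, that team already has $n+1$ wins.
\item If $t\in C(w)\setminus K$, then $t\notin M(w)$. The scripted loser has at most $n-1$ wins before $t$ and finishes with at most $n$.
\end{itemize}
Hence $\Delta_t=\ind\{t\in K\}=k_t$. By~\eqref{eq:payoff} and obedience of the local rule, following the recommendation is optimal.

\section{Proof of Theorem~\ref{thm:uneven}}\label{app:uneven}

\emph{Upper bound.} Take any equilibrium. Let $z_t=\E S_t/V$, and let $P$ be the law of $W$. Each contestant spends $r_tVz_t/2$ on average. Lemma~\ref{lem:battle}(ii) and~\eqref{eq:count} give
\[
\Pr(t\in C,\ \text{both are active},\ W_t=i)\geq r_tz_t/2,
\]
which implies the first inequality in~\eqref{eq:Q}.

Let $p$ be the probability that the favorite is active, so that the underdog is active with probability $r_tp$. By the last display, the underdog is active and loses with probability at least $r_tz_t/2$. When inactive, he wins only through the lottery at zero, which selects him with probability $r_t/2$. Thus
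\[
\Pr(W_t=j(t))\leq r_tp-\frac{r_tz_t}2+\frac{r_t}2(1-p)\leq r_t-\frac{r_tz_t}2 .
\]
So $z\in Q$, and Jensen's inequality gives $TE\leq R$.

\emph{A sufficient condition.} We claim that spreads $S_t\in(0,V]$ with $z_t=\E S_t/V$ are attainable if some distribution $P$ on scripts satisfies, for all $t$ and $i$,
\begin{gather}
P(t\in M(w),\,w_t=i)\leq r_tz_t/2\leq P(t\in C(w),\,w_t=i),\label{eq:suff1}\\
r_tz_t/2<P(w_t=j(t))<r_t-r_tz_t/2 .\label{eq:suff2}
\end{gather}
By~\eqref{eq:suff1}, we can add randomly chosen members of $C(w)$ to $M(w)$ to obtain a set $K$ with $\Pr(t\in K,\,w_t=i)=r_tz_t/2$ for all $t$ and $i$. By~\eqref{eq:suff2}, there is $\lambda_t\in(0,1)$ such that
\[
P(w_t=j(t))=r_tz_t/2+\lambda_tr_t(1-z_t).
\]

For the local rule, draw $S_t$ and independent uniform variables $U,U'$ on $(0,1)$. Recommend $b_tS_tU$ to the favorite. Given $S_t$, and independently of $U$ and $U'$, choose one of three modes:
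\[
\begin{array}{ccc}
\hline
\text{Probability}&\text{Flag}&\text{Underdog's recommendation}\\
\hline
r_tS_t/V&1&b_tS_tU'\\
r_t(1-S_t/V)&0&b_tS_t\,((U-\lambda_t)\bmod1)\\
1-r_t&0&0\\
\hline
\end{array}
\]
The underdog has the higher recommendation with probability $1/2$, $\lambda_t$, and $0$ in the three modes. The law of the winner and the flag therefore matches that of $(w_t,\ind\{t\in K\})$.

Only the first mode has a nonzero stake, and in that mode the opponent's action is uniform and independent of one's own. The favorite assigns that mode probability $r_tS_t/V$. An underdog with a positive recommendation assigns it probability $S_t/V$, because his recommendation is uniform in both of the first two modes. An action $y\leq b_tS_t$ thus earns $r_ty/b_t-y/a_t=0$ for the favorite and $y/b_t-y/b_t=0$ for this underdog. Larger actions earn less. An underdog told to play zero knows that the stake is zero. The rule is obedient, and its recommendations are distributed as $S_tZ^{i(t)}$. Lemma~\ref{lem:script} proves the claim.

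\emph{Lower bound.} Write $\Phi=\max_t\phi_t(V)$, so that $R\leq N\Phi\leq3n\Phi$. If $n\underline r\leq2$, the asserted lower bound is negative and there is nothing to prove. Otherwise fix $\varepsilon$ with $2/(n\underline r)<\varepsilon<1$, and let $(z,P)$ attain $R$.

Let $P^0$ be the product distribution under which underdog $t$ wins with probability $r_t/2$. It has full support. Draw $w$ from $(1-\varepsilon)P+\varepsilon P^0$. If $N\in C(w)$, the loser has exactly $n$ wins; in that case choose one of them uniformly at random and give it to the champion. Call the resulting distribution $\tilde P$.

A script has $M(w)\neq\emptyset$ only if $N\in C(w)$. Hence, under $\tilde P$, we always have $M(w)=\emptyset$ and $N\notin C(w)$. The modification keeps every member $t<N$ of $C(w)$ in that set, with the same winner. It changes each $w_t$ with probability at most $1/n$, and it never changes $w_N$.

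Put $\tilde z_t=(1-\varepsilon)z_t$ for $t<N$ and $\tilde z_N=0$. For $t<N$, full support of $P^0$ gives
\[
\tilde P(t\in C(w),\,w_t=i)>r_t\tilde z_t/2 .
\]
Also $\tilde P(w_N=j(N))>0$. For every $t$,
\[
\tilde P(w_t=j(t))\leq(1-\varepsilon)\Big(r_t-\frac{r_tz_t}2\Big)+\frac{\varepsilon r_t}2+\frac1n<r_t-\frac{r_t\tilde z_t}2,
\]
because $\varepsilon r_t/2>1/n$. Thus $(\tilde z,\tilde P)$ satisfies~\eqref{eq:suff2} for all $t$, and it satisfies the right inequality in~\eqref{eq:suff1} strictly for $t<N$.

It remains to make the spreads positive. Let $P^1$ choose the champion by a fair coin and let it win exactly battles $1,\dots,n$ and $N$. Under $P^1$ we have $M(w)=\{N\}$. Use the distribution $(1-\tau)\tilde P+\tau P^1$ for a small $\tau>0$, and set $S_N=\tau V/r_N$. All three terms in~\eqref{eq:suff1} equal $\tau/2$ at $t=N$.

For $t<N$, take a variable that attains $\bar\phi_t(Vz_t)$ and independently replace it by zero with probability $\varepsilon$. Let $S_t$ be the maximum of the result and $\tau V$. Then $\E S_t/V\to\tilde z_t$ as $\tau\downarrow0$, and the left side of~\eqref{eq:suff1} is zero. For small $\tau$ the strict inequalities above persist, so the sufficient condition holds. Therefore
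\[
TE^*\geq(1-\varepsilon)\sum_{t<N}\bar\phi_t(Vz_t)\geq R-\varepsilon R-\Phi .
\]
Letting $\varepsilon\downarrow2/(n\underline r)$ and using $R\leq3n\Phi$ gives the lower bound.

\emph{Size of $R$.} With probability $\underline r$, draw a script uniformly from those with final score $n+1$ to $n$. Otherwise let every favorite win. Then
\[
P(t\in C(w),\,w_t=i)\geq\underline r/4,\qquad P(w_t=j(t))=\underline r/2 .
\]
So $z_t=\underline r/2$ satisfies~\eqref{eq:Q}. Concavity gives $\bar\phi_t(V\underline r/2)\geq(\underline r/2)\phi_t(V)$, which completes the proof.

\section{Private-Ability Proofs}

\subsection{Proof of Theorem~\ref{thm:dominated}}\label{app:dominated}

Run the public design one battle at a time, with its original messages. For $t=1,2$, let $\zeta_t^i(\alpha,\cdot)$ be the quantile function of $Z^{i(t)}$ given ability $\alpha$. The designer draws $u_t=(u_t^A,u_t^B)\in(0,1)^2$ and privately sends $u_t^i$ to contestant $i(t)$. At spread $v$, he plays $v\zeta_t^i(\alpha^{i(t)},u_t^i)$. If $u_t$ is uniform, this reproduces the equilibrium in (B1).

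\emph{The tilt.} For $v>0$, define $\chi_t(u)=\Pr(W_t=A\mid u_t=u)-\mu_t$, which does not depend on $v$. Put $s_t=\int\chi_t^2\,du$, and note that $\int\chi_t\,du=0$. Averaged over $u^B$, each type of $A(t)$ wins with a probability that is nondecreasing in $u^A$. By (B1), this probability is not constant for his highest type. Hence $s_t>0$.

Draw $u_1$ uniformly, and put $m(i)=\E[\chi_1(u_1)\mid W_1=i]$. Bayes' rule gives
\[
m(A)=\frac{s_1}{\mu_1},\qquad m(B)=-\frac{s_1}{1-\mu_1}.
\]
Let $\theta(i)$ be the probability, under the product law in (B2), that the battles other than battle $2$ are split equally given $W_1=i$. Both values are positive. In particular, the public spread in battle $2$ is positive after every message.

Fix $0<\eta\leq\min_i\theta(i)/2$. After observing $W_1=i$, the designer draws $u_2$, independently of her original device, with density
\[
1+\eta\,\chi_2(u_2)\,\frac{m(i)-\chi_1(u_1)}{\theta(i)} .
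\]
This is a probability density because $|\chi_t|\leq1$, $|m|\leq1$, and $\int\chi_2\,du=0$. Battle $2$ is played at its public spread, and later contestants keep their public strategies.

\emph{Battles $2,\dots,N$.} Averaging the density over $u_1$ given $W_1$ yields one. On the equilibrium path, $u_2$ is therefore uniform and independent of $W_1$ and of the original device. The joint law of all outcomes, original messages, and actions in battles $2,\dots,N$ is unchanged. A contestant in battle $2$ learns nothing from $u_2^i$ about his stake or his opponent's action. All these strategies remain optimal.

\emph{Battle $1$.} Fix $u_1$ and set the outcome of battle $1$ to $i$. Team $A$ then wins battle $2$ with probability
\[
\mu_2+\eta s_2\,\frac{m(i)-\chi_1(u_1)}{\theta(i)} .
\]
It wins each later battle $t$ with probability $\mu_t$ after every history. Its probability of becoming champion thus exceeds the public value by $\eta s_2(m(i)-\chi_1(u_1))$. The term $\chi_1(u_1)$ cancels when we compare $i=A$ with $i=B$, so
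\[
\E[Y_1\mid u_1]=V_1+\frac{V\eta s_1s_2}{\mu_1(1-\mu_1)} .
\]
The right side is a constant larger than the public spread $V_1$. Playing the equilibrium in (B1) at this spread is optimal for both contestants. It leaves the joint law of $(u_1,W_1)$ as assumed above, which completes the proof.

\subsection{Proof of Proposition~\ref{prop:root}}\label{app:root}

Fix a battle and suppress $t$. Let $c^i=1/\alpha^i$ and $\kappa=\overline\alpha/\underline\alpha$. Define
\begin{gather*}
m^i(c)=\E[y^i\mid c^i=c],\qquad \bar m^i=\E y^i,\\
d^i(c)=V\big(\Pr(i\text{ is champion}\mid c^i=c)-\Pr(i\text{ is champion})\big).
\end{gather*}
By~\eqref{eq:payoff}, type $c$ earns $G^i+d^i(c)-cm^i(c)$, up to a term that depends on neither his type nor his action. Here $G^i=\E[Y\ind\{W=i\}]$, so $G^A+G^B=\E Y$.

\emph{Imitation.} Type $c'$ does not gain by imitating type $c$. Hence, for almost all pairs,
\[
c'\big(m^i(c')-m^i(c)\big)\leq d^i(c')-d^i(c).
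\]
Multiply by $c/c'\leq\kappa$ and average over independent draws of $c$ and $c'$ to obtain
\begin{equation}\label{eq:imitate}
\bar m^i\,\E c^i-\E e^i\leq2\kappa\,\E|d^i| .
\end{equation}

\emph{Scaling.} Fix a rational $\lambda>0$. Contestant $A$ can draw a fictitious ability from his prior and play $\lambda$ times that type's action. Contestant $B$ can do the same with the factor $1/\lambda$. The action $\lambda y^A$ beats $y^B$ exactly when $y^B/\lambda$ loses to $y^A$, and the same holds for ties. The expected stakes won under these two separate deviations therefore sum to $\E Y$. Adding the two equilibrium inequalities gives, for almost all $(c^A,c^B)$,
\[
\sum_i\big(c^im^i(c^i)-d^i(c^i)\big)\leq\lambda c^A\bar m^A+c^B\bar m^B/\lambda .
\]
The infimum of the right side over $\lambda$ is $2\sqrt{c^Ac^B\bar m^A\bar m^B}$. Taking expectations, and using independence and $\E d^i=0$,
\[
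\sum_i\E e^i\leq2\sqrt{\bar m^A\bar m^B}\,\E\sqrt{c^A}\,\E\sqrt{c^B}\leq\sum_i\bar m^i\big(\E\sqrt{c^i}\big)^2 .
\]
Combining this with~\eqref{eq:imitate} yields
\[
\sum_i\bar m^i\Var\sqrt{c^i}\leq2\kappa\sum_i\E|d^i| .
\]
For the contestant named in the hypothesis,
\[
\bar m^i\Var\sqrt{c^i}\geq\delta\,\bar m^i/\underline\alpha\geq\delta\,\E e^i .
\]
His opponent spends the same amount by part~1 of Theorem~\ref{thm:main}. Expenditure in the battle is thus at most $(4\kappa/\delta)\sum_i\E|d^i|$.

\emph{Summing over battles.} Let $F$ indicate that $A$ is champion. Up to sign, the $2N$ variables $d^{i(t)}$ are the conditional expectations of $V(F-\E F)$ given the $2N$ independent abilities, one at a time. Bessel's inequality gives
\[
\sum_{t,i}\E\big(d^{i(t)}\big)^2\leq V^2\Var F\leq V^2/4 .
\]
By the Cauchy--Schwarz inequality, $\sum_{t,i}\E|d^{i(t)}|\leq V\sqrt{2N}/2$. Aggregate expenditure is therefore at most $2\kappa V\sqrt{2N}/\delta$.

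\end{document}
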